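# Hopf orders in twisted group algebras force normal $p$-subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carnovale, Cuadra and Masut proved that the group algebra of every finite non-abelian simple group has a twist with no Hopf order over any number ring. Their proof combines character computations in three families of groups of Lie type with the classification of finite simple groups. We give a short uniform proof that uses neither. We show that if a twist supported on an abelian subgroup $M\le G$ is non-trivial at $p$, and the twisted Hopf algebra has a Hopf order at $p$, then $M$ meets a normal $p$-subgroup of $G$ non-trivially. For a simple group, it follows that *every* non-trivial twist of this kind has no integral Hopf order.

## 1. Introduction

### Setting

Let $K$ be a field of characteristic $0$, let $G$ be a finite group, and let $M\le G$ be an abelian subgroup such that $KM$ is split. Put $\widehat M=\operatorname{Hom}(M,K^\times)$. A normalized $2$-cocycle $\omega:\widehat M\times\widehat M\to K^\times$ defines a twist
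$$J=\sum_{\phi,\psi\in\widehat M}\omega(\phi,\psi)\,e_\phi\otimes e_\psi,\qquad e_\phi=\frac1{|M|}\sum_{m\in M}\phi(m^{-1})\,m .$$
The Hopf algebra $H=(KG)_J$ is the algebra $KG$ with its usual counit $\varepsilon$ and with the coproduct
$$\Delta(g)=J(g\otimes g)J^{-1}\qquad(g\in G).$$
Throughout, $\Delta$ and $S$ denote the coproduct and antipode of $H$.

The function $\beta(\phi,\psi)=\omega(\psi,\phi)/\omega(\phi,\psi)$ is a bicharacter of $\widehat M$. Put
$$\operatorname{Rad}\beta=\{\phi:\beta(\phi,\cdot)=1\},\qquad d=[\widehat M:\operatorname{Rad}\beta].$$
The cocycle is *non-degenerate* if $d=|M|$. For $K=\mathbb C$, the symmetric cocycles are exactly the coboundaries, so $d>1$ if and only if $\omega$ is cohomologically non-trivial.

A *Hopf order* of $H$ over a subring $R\subseteq K$ is a finitely generated projective $R$-submodule $X\subseteq H$ such that $X\otimes_RK\to H$ is an isomorphism and
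$$1\in X,\quad XX\subseteq X,\quad \Delta(X)\subseteq X\otimes_R X,\quad \varepsilon(X)\subseteq R,\quad S(X)\subseteq X.$$
A *number ring* is the ring of integers $\mathcal O_F$ of a number field $F$.

### Previously known results

Cuadra and Meir [CM1] found the first complex semisimple Hopf algebras with no Hopf order over any number ring. In [CM2] they treated particular twists of alternating and symmetric groups. They also asked whether a non-trivial twist $(\mathbb CG)_J$ that is simple as a Hopf algebra can have such an order [CM2, Question 5.1]. The question includes all non-abelian simple groups $G$.

The strongest results I know of for simple groups are the two main theorems of Carnovale, Cuadra and Masut.

**Theorem A** ([CCM, Theorems 4.1 and 5.3, Proposition 4.9, and their corollaries]). *Let $M\neq1$ and let $\omega$ be non-degenerate. Suppose that either*

1. *$G=\mathrm{PSL}_2(q)$ with $q\ge4$, or $G={}^2B_2(2^{2n+1})$ with $n\ge1$; or*
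2. *$G=\mathrm{SL}_3(p)$ or $G=\mathrm{SL}_2(p^n)$ with $n>1$, and $M$ is a $p$-group.*

*If $K$ is a number field and $(KG)_J$ has a Hopf order over a Dedekind domain $R$ with $\mathcal O_K\subseteq R\subseteq K$, then $1/|M|\in R$. Moreover, $(\mathbb CG)_J$ has no Hopf order over any number ring.*

**Theorem B** ([CCM, Theorem 6.3 and Corollary 6.4]). *Let $G$ be a finite non-abelian simple group. There is a twist $J$ as above such that $(\mathbb CG)_J$ has no Hopf order over any number ring. Likewise, for every number field $K$ there is a twist $J$ as above such that $(KG)_J$ has no Hopf order over $\mathcal O_K$.*

The proof of Theorem A in [CCM] uses the Etingof–Gelaki description of the coalgebra $H$. It classifies the possible subgroups $M$ and computes, case by case, a character value that is not integral. Theorem B is then deduced from Thompson's classification of minimal simple groups and a theorem of Barry and Ward, which depends on the classification of finite simple groups.

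Masut's thesis [Mas] takes the same route to Theorem B. In [CM3], Cuadra and Meir prove non-existence for a twist of $\mathrm{PSL}_{2n+1}(q)$. They also construct integral Hopf orders when a Lagrangian direct factor of $M$ lies in a normal abelian subgroup of $G$.

### What is new

Let $O_p(G)$ denote the largest normal $p$-subgroup of $G$.

**Theorem 1.** *Let $K,G,M,\omega$ be arbitrary as in the setting above, and let $R\subseteq K$ be a Dedekind domain. Let $p$ be a prime such that $p\mid d$ and $1/p\notin R$. If $(KG)_J$ has a Hopf order over $R$, then $M\cap O_p(G)\ne1$.*

We do not assume that $K$ is the fraction field of $R$. The theorem therefore applies directly to $K=\mathbb C$, and no descent argument is needed.

**Corollary 2.** *Let $G$ be any finite non-abelian simple group, $M$ any abelian subgroup, and $\omega$ any normalized complex $2$-cocycle on $\widehat M$ that is not a coboundary. Then $(\mathbb CG)_J$ has no Hopf order over any number ring.*

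This answers the question of Cuadra and Meir for all simple groups. Theorems A and B follow in a few lines (Section 4).

The proof of Theorem 1 has no case distinctions and uses no result of the papers above. The only character of $G$ that occurs is the regular one. We enlarge a given order so that it contains the $R$-matrix of $H$. This forces two distinct elements of $M$ to be $p$-adically close. A tensor power argument then shows that their quotient lies in a normal $p$-subgroup.

**Sources of the ideas.** Step 1 below is an integral version of the standard map from the Drinfeld double of a quasitriangular Hopf algebra onto that Hopf algebra [Maj, Rad]. Steps 2 and 4 are modelled on Larson's link between Hopf orders in *untwisted* group algebras and normal $p$-subgroups [Lar]. The introduction of [CCM] suggests that this link could be relevant. Step 3, which carries the link across the twist, is an instance of the familiar tensor power trick.

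## 2. Standard formulas

Since $KM\otimes KM$ is commutative and contains $J$, we have $\Delta(m)=m\otimes m$ for $m\in M$. Hence $\Delta(e_\phi)=\sum_{\psi\psi'=\phi}e_\psi\otimes e_{\psi'}$.

The $R$-matrix of $H$ is
$$Q=J_{21}J^{-1}=\sum_{\phi,\psi}\beta(\phi,\psi)\,e_\phi\otimes e_\psi .$$
It satisfies
$$Q\,\Delta(h)=\Delta^{\mathrm{op}}(h)\,Q\qquad(h\in H),\tag{1}$$
because for $h=g\in G$ both sides equal $J_{21}(g\otimes g)J^{-1}$. Since $\beta$ is a bicharacter,
$$(\mathrm{id}\otimes\Delta)Q=Q_{12}Q_{13},\qquad(\Delta\otimes \mathrm{id})Q=Q_{13}Q_{23},\qquad(\mathrm{id}\otimes\varepsilon)Q=(\varepsilon\otimes \mathrm{id})Q=1.\tag{2}$$
When $Q$ is expanded in the basis $\{m\otimes m'\}$ of $KM\otimes KM$, the coefficient of $1\otimes1$ is
$$\frac1{|M|^2}\sum_{\phi,\psi}\beta(\phi,\psi)=\frac{|\operatorname{Rad}\beta|}{|M|}=\frac1d.\tag{3}$$

Finally, define $\Delta_n:H\to H^{\otimes n}$ by $\Delta_1=\mathrm{id}$ and $\Delta_{n+1}=(\Delta\otimes \mathrm{id}^{\otimes(n-1)})\Delta_n$. There are invertible elements $J_n\in(KM)^{\otimes n}$ with
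$$\Delta_n(g)=J_n\,g^{\otimes n}J_n^{-1}\qquad(g\in G).\tag{4}$$
Indeed, take $J_1=1$ and $J_{n+1}=(\Delta\otimes \mathrm{id}^{\otimes(n-1)})(J_n)\cdot(J\otimes1^{\otimes(n-1)})$.

## 3. Proof of Theorem 1

Choose a maximal ideal $\mathfrak p$ of $R$ containing $p$. Extend the $\mathfrak p$-adic absolute value of the fraction field of $R$ to a real-valued non-archimedean absolute value $|\cdot|_p$ on $K$. This is always possible: use the Gauss norm on a transcendence basis, then extend to the remaining algebraic extension [Lan, Chapter XII].

Let $V=\{c\in K:|c|_p\le1\}$ be the valuation ring and $\mathfrak m$ its maximal ideal. Then $R\subseteq V$ and $p\in\mathfrak m$. Every finitely generated $V$-submodule of $H$ is free, because $V$ is a valuation ring. For $V$-submodules $A,A'$ of $H$, we write $AA'$ and $A\otimes A'$ for the $V$-spans of the corresponding products and tensors.

The $V$-span of the given Hopf order is a Hopf order $X$ of $H$ over $V$.

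### Step 1. Adjoining the $R$-matrix

**Claim.** *There is a finitely generated $V$-submodule $Y$ with $X\subseteq Y\subseteq H$ such that*
$$YY\subseteq Y,\qquad\Delta(Y)\subseteq Y\otimes Y,\qquad\varepsilon(Y)\subseteq V,\qquad Q\in Y\otimes Y.$$

Let $(x_i)$ be a $V$-basis of $X$. Write $Q=\sum_i b_i\otimes x_i$ with $b_i\in H$, and put $B=\sum_iVb_i$, so that $Q\in B\otimes X$. The identities (2) give
$$\sum_{i,j}b_ib_j\otimes x_i\otimes x_j=\sum_i b_i\otimes\Delta(x_i)\in B\otimes X\otimes X,$$
$$\sum_i\Delta(b_i)\otimes x_i=\sum_{i,j}b_i\otimes b_j\otimes x_ix_j\in B\otimes B\otimes X,$$
$$\sum_i\varepsilon(x_i)b_i=1=\sum_i\varepsilon(b_i)x_i .$$
Comparing coefficients in the basis $(x_i)$, we get $BB\subseteq B$, $\Delta(B)\subseteq B\otimes B$ and $\varepsilon(B)\subseteq V$. The last line also shows that $1\in B$.

For $x\in X$, the antipode axiom and (1) give, in Sweedler notation,
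$$\sum_ib_ix\otimes x_i=\sum Q\,\big(x_{(1)}\otimes x_{(2)}S(x_{(3)})\big)=\sum(x_{(2)}\otimes x_{(1)})\,Q\,\big(1\otimes S(x_{(3)})\big)\in XB\otimes X.$$
Hence $BX\subseteq XB$.

Put $Y=XB$. This module is finitely generated and contains $X$ and $B$, so $Q\in Y\otimes Y$. Also $YY=XBXB\subseteq XXBB\subseteq Y$. The conditions on $\Delta$ and $\varepsilon$ hold because these maps are multiplicative. This proves the claim.

Fix a $V$-basis of $Y$. For $u\in H^{\otimes n}$, let $\|u\|$ be the largest absolute value of a coordinate of $u$ in the product basis. Let $\operatorname{Tr}(u)$ be the trace of left multiplication by $u$ on $H^{\otimes n}$. Then
$$\|u\otimes v\|=\|u\|\,\|v\|,\qquad\|uv\|\le\|u\|\,\|v\|,\qquad\|\Delta_n(h)\|\le\|h\|,\qquad|\operatorname{Tr}(u)|_p\le\|u\|.\tag{5}$$
The equality is immediate. For the inequalities, rescale the arguments to have norm $1$, and use that the unit ball $Y^{\otimes n}$ is a ring containing $\Delta_n(Y)$.

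### Step 2. Two elements of $M$ are close

**Claim.** *There are distinct $m_1,m_2\in M$ with $\|m_1-m_2\|<1$.*

For $m\in M$, (5) gives $\|m\|^2=\|\Delta(m)\|\le\|m\|$. Thus $M\subseteq Y$, and the elements of $M$ reduce to group-like elements of the coalgebra $\overline Y=Y/\mathfrak mY$ over the field $V/\mathfrak m$.

Suppose these reductions are pairwise distinct. Distinct group-like elements are linearly independent, so the elements $\overline m\otimes\overline{m'}$, for $m,m'\in M$, are linearly independent in $\overline Y\otimes\overline Y$.

Expand $Q$ in the basis $\{m\otimes m'\}$, and let $c$ be a coefficient of largest absolute value. By (3), $|c|_p\ge|1/d|_p>1$. Hence $c^{-1}Q$ lies in $\mathfrak m(Y\otimes Y)$. Its coefficients lie in $V$ and one of them is $1$. Reducing modulo $\mathfrak m$ gives a non-trivial linear relation among the $\overline m\otimes\overline{m'}$, a contradiction.

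So $m_1-m_2\in\mathfrak mY$ for some $m_1\neq m_2$, which proves the claim. Put $a=m_1-m_2\in KM$.

### Step 3. The tensor power trick

The elements of $G$ need not lie in $Y$, so their norms may exceed $1$. The next claim says that traces do not detect this.

**Claim.** *If $w=g_0\,a\,g_1\,a\cdots a\,g_k$ with $g_0,\dots,g_k\in G$, then $|\operatorname{Tr}(w)|_p\le\|a\|^k$.*

Both $J_n$ and $a^{\otimes n}$ lie in the commutative algebra $(KM)^{\otimes n}$. So (4) gives
$$J_n\,w^{\otimes n}J_n^{-1}=\Delta_n(g_0)\,a^{\otimes n}\,\Delta_n(g_1)\,a^{\otimes n}\cdots a^{\otimes n}\,\Delta_n(g_k).$$
The left side has trace $\operatorname{Tr}(w)^n$. Applying (5) to the right side, we obtain
$$|\operatorname{Tr}(w)|_p^{\,n}\le\|g_0\|\cdots\|g_k\|\cdot\|a\|^{kn}\qquad\text{for all }n\ge1 .$$
Taking $n$-th roots and letting $n\to\infty$ proves the claim.

### Step 4. The normal $p$-subgroup

Let $I$ be the two-sided ideal generated by $a$ in the ordinary group ring $VG$. The power $I^k$ is spanned over $V$ by the words $w$ of Step 3. Therefore
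$$|\operatorname{Tr}(z)|_p\le\|a\|^k\qquad(z\in I^k).\tag{6}$$

The set $N=\{g\in G:g-1\in I\}$ is the kernel of $G\to(VG/I)^\times$, so it is a normal subgroup of $G$. It contains $m_1m_2^{-1}$, because $m_1m_2^{-1}-1=am_2^{-1}$.

Suppose that some $g\in N$ has prime order $\ell\ne p$. Then $\ell$ is a unit of $V$, and
$$f=\frac1\ell\sum_{i=0}^{\ell-1}(1-g^i)$$
is an idempotent in $I$. Thus $f=f^k\in I^k$ for every $k\ge1$. Since $\|a\|<1$, (6) forces $\operatorname{Tr}(f)=0$. But $\operatorname{Tr}(f)=|G|(\ell-1)/\ell\ne0$, a contradiction.

By Cauchy's theorem, $N$ is a $p$-group. Hence $1\ne m_1m_2^{-1}\in M\cap O_p(G)$. $\qquad\blacksquare$

## 4. Consequences

Applying Theorem 1 to each prime divisor of $d$ gives the following statement.

> $(\ast)$ If $O_p(G)=1$ for every prime $p\mid d$, and $(KG)_J$ has a Hopf order over a Dedekind domain $R\subseteq K$, then $1/d\in R$.

If $d>1$, then $1/d$ is not an algebraic integer, so $R$ cannot be a number ring.

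**Proof of Corollary 2.** Here $d>1$, and $O_p(G)=1$ for all $p$. Apply $(\ast)$ with $K=\mathbb C$. $\blacksquare$

**Proof of Theorem A.** Here $d=|M|>1$. By $(\ast)$, applied over the number field and over $\mathbb C$, it suffices to show that $O_p(G)=1$ for each prime $p$ dividing $|M|$.

In case 1 the group $G$ is non-abelian simple. For case 2, let $G=\mathrm{SL}_r(q)$, with any $r\ge2$ and any power $q$ of $p$. The $p$-group $O_p(G)$ fixes a non-zero vector of $\mathbb F_q^{\,r}$. It is normal in $G$, and $G$ is transitive on non-zero vectors. So $O_p(G)$ fixes every vector and is trivial. $\blacksquare$

For Theorem B it remains only to see that a simple group has a non-trivial twist of the required kind at all. Any proof must establish this, since a cohomologically trivial twist gives back $\mathbb CG$, which has the Hopf order $\mathbb ZG$. We use three classical facts about finite groups.

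* A $p$-group with no subgroup $C_p\times C_p$ is cyclic or generalized quaternion [Gor, Theorem 5.4.10].
* (Burnside) If $p$ is the smallest prime dividing $|G|$ and a Sylow $p$-subgroup is cyclic, then $G$ has a normal $p$-complement [Gor, Theorem 7.6.1].
* (Brauer–Suzuki) A group whose Sylow $2$-subgroups are generalized quaternion, of order at least $8$, is not simple [BS].

**Proof of Theorem B.** Let $p$ be the smallest prime dividing $|G|$. By the three facts, $G$ has a subgroup $M\cong C_p\times C_p$. Identify $\widehat M$ with $(\mathbb Z/p)^2$, let $\zeta$ be a primitive $p$-th root of unity, and put
$$\omega\big((i,j),(i',j')\big)=\zeta^{\,ij'} .$$
This is a normalized non-degenerate cocycle, so $d=p^2$. By Corollary 2, $(\mathbb CG)_J$ has no Hopf order over any number ring.

For the assertion about an arbitrary number field $K$, the twist must be defined over $K$. Groups of odd order are solvable [FT], so $p=2$ and $\zeta=-1$. Thus $J$ is defined over $\mathbb Q$, and $(\ast)$ shows that $(KG)_J$ has no Hopf order over $\mathcal O_K$. $\blacksquare$

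**Remarks.**

1. The odd order theorem is used only to make the twist rational. The complex statement in Theorem B does not need it. Theorem 1, Corollary 2 and Theorem A use none of the four group-theoretic results quoted in this section.
2. Statement $(\ast)$ also contains the non-existence theorems for alternating and symmetric groups in [CM2] and for $\mathrm{PSL}_{2n+1}(q)$ in [CM3]. The orders constructed in [CM3] show that its hypothesis on $O_p(G)$ cannot be dropped.
3. Step 3 uses the commutativity of $M$. We make no claim about twists that do not come from abelian subgroups.
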